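\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\lien}{\mathfrak n}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title{Affine maps preserving quantum processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=H_1\otimes\dots\otimes H_n$ be a product of finite dimensional Hilbert spaces, and let $K$ be an affine section of the set of density matrices on $H$ which is stable under local unitaries. Under a condition on the factors of dimension two, we find all affine symmetries of $K$ and all affine isomorphisms between two such sections. The condition holds for quantum channels, combs, process matrices and every other type of higher-order quantum map. This gives the analogue of the Wigner--Kadison theorem for all of these sets. In particular, an affine symmetry of the set of process matrices is composed of local unitaries, a permutation of the parties and possibly complex conjugation, so it cannot create indefinite causal order. We assume neither complete positivity nor that the symmetry is connected to the identity.
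\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces are complex and finite dimensional. Let $H=H_1\otimes\dots\otimes H_n$, where $d_i:=\dim H_i\geq 2$, and let $N:=\dim H$. We call the indices $i$ \emph{sites}, and a site with $d_i=2$ a \emph{qubit}. An operator on some of the factors is identified with its tensor product with the identity on the others. Let $V_i$ denote the traceless Hermitian operators on $H_i$, and for a set $S$ of sites let $V_S:=\bigotimes_{i\in S}V_i$, with $V_\emptyset=\R1$. The space $\Herm(H)$ of Hermitian operators is the direct sum of the $V_S$, which are pairwise non-isomorphic irreducible modules for $G:=\prod_i\SU(H_i)$. For a family $\F$ of sets of sites with $\emptyset\in\F$, put
$$
L:=\bigoplus_{S\in\F}V_S,\qquad K:=\{X\in L\mid X\geq0,\ \tr X=1\}.
$$
These sets $K$ are the nonempty $G$-stable affine sections of the set of density matrices. Up to normalization they include the Choi matrices of quantum channels, the quantum combs \cite{CDP09}, the process matrices \cite{OCB12}, and the deterministic maps of any higher-order type \cite{BP19}.

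We consider the problem of finding the affine bijections of $K$, that is, the reversible transformations which respect mixtures. When $L=\Herm(H)$ they are the unitary and antiunitary conjugations. This is Kadison's form of Wigner's theorem \cite{Kad65}. Chiribella, Aurell and \.Zyczkowski \cite{CAZ21} found the symmetries of the set of trace non-increasing quantum operations, which still spans $\Herm(H)$. The same is true of the set of separable states, whose symmetries were found in \cite{AS10,FLPS11}. For process matrices, Castro-Ruiz, Giacomini and Brukner \cite{CGB18} showed that the reversible transformations which are completely positive and continuously connected to the identity are local unitaries, and hence preserve causal order. This leaves open whether some other reversible transformation can change causal order. The difficulty is that a symmetry of $K$ is defined only on $L$, which is in general not an algebra, and it is not given as the restriction of a positive map on $\Herm(H)$.

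Call a site $i$ \emph{upward} if $S\in\F$ implies $S\cup\{i\}\in\F$, and \emph{downward} if $S\in\F$ implies $S\setminus\{i\}\in\F$. We say that $\F$ is \emph{admissible} if every qubit is upward or downward. There is no condition on the other sites. We solve the problem for every admissible $\F$. After unused sites are deleted and indistinguishable sites are merged, every affine isomorphism between two sets $K$ is composed of local unitaries, a relabeling of the sites and transposition on some of the connected components of $\F$ (Theorem \ref{thm:main}). The main step is to show that a linear map which preserves the spectra of the elements of $L$ is a unitary conjugation composed with a partial transposition (Theorem \ref{thm:spectra}).

The family of a higher-order type is always admissible and connected. Thus we obtain the symmetries of all types, in all dimensions, and in particular those of channels, combs and process matrices (Section \ref{sec:types}). We also treat sets of compatible marginals, and unital channels in dimension at least three. Families which are not admissible are not classified here, and Example \ref{ex:symplectic} shows that they can have more symmetries.

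\section{Equal determinants}

A site is \emph{idle} if it lies in no member of $\F$. Deleting an idle site changes neither admissibility nor the affine isomorphism class of $K$. In this section and the next, all families are admissible and have no idle sites, and $n\geq1$. Primes indicate the objects attached to a second family $\F'$ on a product $H'=\bigotimes_j H'_j$.

A \emph{frame} $B=(B_1,\dots,B_n)$ consists of an unordered decomposition $B_i$ of each $H_i$ into orthogonal lines. Let $D_B^i\subset\End(H_i)$ be the algebra of operators which are diagonal for $B_i$, and let $D_B:=\bigotimes_i D_B^i$. Note that $V_i\cap D_B^i$ contains invertible elements, for instance $1-d_ip$ where $p$ is the projection onto a line of $B_i$.

\begin{lemma}\label{lem:generate}
Let $i$ be a site. There is an $S\in\F$ containing $i$ with the following properties.
\begin{enumerate}
\item Every qubit in $S\setminus\{i\}$ is upward.
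\item Let $B$ be a frame and let $X=\prod_{j\in S\setminus\{i\}}x_j$, where each $x_j\in V_j\cap D_B^j$ is invertible. Then the unital algebra generated by $L\cap(D_B^iX)$ contains $D_B^i$.
\end{enumerate}
In particular, $L\cap D_B$ generates $D_B$ for every frame $B$.
\end{lemma}

\begin{proof}
If $i$ is upward, take $S=\{i\}$. Otherwise take a member of $\F$ containing $i$ and delete from it all downward qubits other than $i$. In both cases (1) holds, and $S\setminus\{i\}\in\F$ if $i$ is a qubit.

We have $xX\in L$ for all $x\in V_i\cap D_B^i$. If $d_i=2$, then also $X\in L$. Since $X^{-1}$ is a polynomial in $X$, we get (2). Suppose that $d_i\geq3$, and let $p$ be the projection onto a line of $B_i$. Some $x\in V_i\cap D_B^i$ has exactly this line as its kernel. As an operator on $H$, $p$ is then the projection onto the kernel of $xX$, so it is a polynomial in $xX$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
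The restriction $\delta$ of the determinant to $L$ is irreducible over $\C$.
\end{proposition}

\begin{proof}
Fix a frame $B$. On $L\cap D_B$ the polynomial $\delta$ is the product of the $N$ diagonal entries. These linear forms are pairwise distinct by Lemma \ref{lem:generate}. They all take the value $1$ at the identity, so no two are proportional. The stabilizer of $B$ in $G$ permutes them transitively.

Let $\delta_1$ be an irreducible factor of $\delta$. It is homogeneous, and it is $G$-invariant because $G$ is connected and has no nontrivial characters. Its restriction to $L\cap D_B$ is a nonconstant factor of the product above. Hence it is divisible by one of the linear forms, and so by all of them. Thus $\deg\delta_1=N$.
\end{proof}

We say that a linear map $\varphi\colon L\to\Herm(H')$ \emph{preserves spectra} if $X$ and $\varphi(X)$ have the same characteristic polynomial for all $X\in L$. Then $\dim H'=N$ and $\varphi(1)=1$.

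\begin{theorem}\label{thm:det}
An affine bijection $K\to K'$ extends to a linear bijection $\varphi\colon L\to L'$ which preserves spectra.
\end{theorem}

\begin{proof}
The set $K$ has nonempty interior in the hyperplane $\tr X=1$ of $L$, and similarly for $K'$. So the bijection extends to a linear isomorphism $\varphi$ which carries the cone $L_+$ of positive semidefinite elements of $L$ onto $L'_+$. The boundary of $L_+$ is a semialgebraic set of codimension one in $L$ on which $\delta$ vanishes. By Proposition \ref{prop:irreducible} it is Zariski dense in the complex hypersurface $\delta=0$. The irreducible polynomial $\delta'\circ\varphi$ also vanishes on it. Hence $\delta'\circ\varphi=c\,\delta$ for a constant $c$, and comparing degrees gives $N'=N$.

The centroid of $K$ is fixed by $G$, so it is the scalar operator $1/N$. The same holds for $K'$. Affine bijections preserve centroids, so $\varphi(1)=1$ and $c=1$. Therefore $\det(t-\varphi(X))=\det(t-X)$ for all $X\in L$ and $t\in\R$.
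\end{proof}

\section{Maps preserving spectra on $L$}

Let $\varphi\colon L\to\Herm(H')$ be a linear map which preserves spectra, where $H'$ is any Hilbert space of dimension $N$. We will construct from $\varphi$ a representation of each $\Herm(H_i)$, although $\Herm(H_i)$ need not be contained in $L$. We use two classical results.

\smallskip
\noindent(Motzkin and Taussky \cite{MT52}.) If $X$ and $Y$ are Hermitian matrices and $\det(t-aX-bY)$ is a product of linear forms in $t,a,b$, then $XY=YX$.

\smallskip
\noindent(Jacobson and Rickart \cite{JR50}.) Let $\psi$ be a complex linear map from $M_d(\C)$, $d\geq2$, to an associative algebra, with $\psi(1)=1$ and $\psi(x^2)=\psi(x)^2$ for all $x$. Then the algebra generated by the image of $\psi$ has a central idempotent $z$ such that $z\psi$ is a homomorphism and $(1-z)\psi$ is an antihomomorphism.

\begin{lemma}\label{lem:commute}
Let $E\subset L$ be a subspace of commuting operators. Then there is a unitary $W\colon H\to H'$ such that $\varphi(X)=WXW^*$ for all $X\in E$.
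\end{lemma}

\begin{proof}
For $X\in E$ we have $\det(t-\varphi(X))=\det(t-X)=\prod_a(t-\lambda_a(X))$, where the linear forms $\lambda_a$ are the joint eigenvalues of $E$. By the theorem of Motzkin and Taussky the elements of $\varphi(E)$ commute. By unique factorization their joint eigenvalues are again the $\lambda_a$, with the same multiplicities. Let $W$ match orthonormal bases of joint eigenvectors.
\end{proof}

By Lemmas \ref{lem:generate} and \ref{lem:commute}, for each frame $B$ there is a unique algebra homomorphism
$$
\varphi_B\colon D_B\to\End(H')
$$
which agrees with $\varphi$ on $L\cap D_B$. It is unital and preserves adjoints. We have to compare these homomorphisms for different frames.

\begin{lemma}\label{lem:reflection}
Suppose that $\{j\}\in\F$ and that $u\in V_j$ satisfies $u^2=1$. Then $\varphi(u)^2=1$ and $\varphi(uYu)=\varphi(u)\varphi(Y)\varphi(u)$ for all $Y\in L$.
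\end{lemma}

\begin{proof}
The eigenvalues of $\hat u:=\varphi(u)$ are $\pm1$, so $\hat u^2=1$. Conjugation by $u$ is an involution of $L$, so we may assume that $uYu=\epsilon Y$ with $\epsilon=\pm1$. Put $\hat Y:=\varphi(Y)$. The coefficient of $s^2$ in $\tr(u+sY)^4$ is $4\tr Y^2+2\tr(uYuY)$, and the same formula holds for $\hat u$ and $\hat Y$. Since $\varphi$ preserves spectra, it follows that
$$
\tr(\hat u\hat Y\hat u\hat Y)=\tr(uYuY)=\epsilon\tr Y^2=\epsilon\tr\hat Y^2 .
$$
Thus the square of the Hermitian operator $\hat u\hat Y\hat u-\epsilon\hat Y$ has trace zero, and the operator vanishes.
\end{proof}

\begin{proposition}\label{prop:independent}
The restriction of $\varphi_B$ to $D_B^i$ depends only on $B_i$.
\end{proposition}

\begin{proof}
It is enough to consider frames $B$ and $B'$ which differ at a single site $j\neq i$. Choose $S$ for $i$ as in Lemma \ref{lem:generate}. Suppose that the same operator $X$ can be used for both frames in part (2) of that lemma. Then $\varphi_B$ and $\varphi_{B'}$ both agree with $\varphi$ on $L\cap(D_B^iX)$, so they agree with each other on $D_B^i$. This settles the case $j\notin S$.

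Suppose that $j\in S$ and $d_j\geq3$. The unitary group of $H_j$ is generated by the unitaries which act trivially outside the span of two lines of $B_j$. Hence $B_j$ and $B'_j$ are joined by a chain of decompositions in which consecutive terms differ in at most two lines. So we may assume that $B_j$ and $B_j'$ have a common line. If $p$ is the projection onto it, then $x_j=1-d_jp$ can be used for both frames.

Finally, suppose that $j\in S$ is a qubit. Then $j$ is upward, so $\{j\}\in\F$. Let $u\in V_j$ with $u^2=1$. By Lemma \ref{lem:reflection}, the homomorphisms
$$
Z\mapsto\varphi_{uB}(uZu)\quad\text{and}\quad Z\mapsto\varphi(u)\varphi_B(Z)\varphi(u)
$$
agree on $L\cap D_B$, hence on $D_B$. An element $h\in D_B^i$ commutes with $u$, so
\begin{equation}\label{eq:conjugate}
\varphi_{uB}(h)=\varphi(u)\varphi_B(h)\varphi(u).
\end{equation}
The three Pauli matrices for a basis adapted to $B_j$ span $V_j$, and each of them fixes the unordered decomposition $B_j$. Applying \eqref{eq:conjugate} to them, we see that $\varphi_B(h)$ commutes with $\varphi(V_j)$. Then \eqref{eq:conjugate} gives $\varphi_{uB}(h)=\varphi_B(h)$ for every $u$. The operators $u$ act on the sphere of lines in $H_j$ as the rotations through the angle $\pi$, and any point of the sphere can be moved to any other by such a rotation. Thus $B'=uB$ for some $u$.
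\end{proof}

Fix an orthonormal basis of each $H_i$. For a set $J$ of sites let $\tau_J$ denote transposition of the factors in $J$. It preserves each $V_S$. The \emph{components} of $\F$ are the classes of the equivalence relation on sites generated by lying in a common member of $\F$. We say that $\F$ is \emph{connected} if it has one component.

\begin{theorem}\label{thm:spectra}
A linear map $\varphi\colon L\to\Herm(H')$ preserves spectra if and only if
$$
\varphi(X)=U\tau_J(X)U^*,\qquad X\in L,
$$
where $U\colon H\to H'$ is unitary and $J$ is a union of components of $\F$.
\end{theorem}

\begin{proof}
If $J$ is a union of components, then each element of $L$ is the sum of an operator on the sites in $J$ and an operator on the remaining sites. Transposing the first summand does not change the spectrum of the sum. So the condition is sufficient.

Now suppose that $\varphi$ preserves spectra. Fix a site $i$ and decompositions $B_j$ for $j\neq i$, and choose $S$ and $X=\prod x_j$ as in Lemma \ref{lem:generate}. Given $x\in V_i$, choose $B_i$ so that $x$ is diagonal. Then
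$$
\varphi_B(x)=\varphi(xX)\,\varphi_B(X)^{-1}.
$$
By Proposition \ref{prop:independent}, applied to the sites of $S\setminus\{i\}$, the operator $\varphi_B(X)=\prod\varphi_B(x_j)$ does not depend on $B_i$. Hence $\varphi_B(x)$ depends only on $x$, and the dependence is linear. Using Proposition \ref{prop:independent} once more, we obtain a unital linear map $\varphi_i\colon\Herm(H_i)\to\Herm(H')$ such that $\varphi_i(h)=\varphi_B(h)$ for \emph{every} frame $B$ in which $h$ is diagonal.

Hermitian operators at distinct sites are diagonal in a common frame, and the $\varphi_B$ are homomorphisms. Therefore $\varphi_i(h^2)=\varphi_i(h)^2$, the images of $\varphi_i$ and $\varphi_k$ commute for $i\neq k$, and
\begin{equation}\label{eq:product}
\varphi\Bigl(\prod_{i\in S}x_i\Bigr)=\prod_{i\in S}\varphi_i(x_i)\qquad\text{for all } S\in\F\text{ and } x_i\in V_i.
\end{equation}
Extend $\varphi_i$ complex linearly to $\End(H_i)$. By polarization the extension preserves squares. Let $z_i$ be the idempotent given by the theorem of Jacobson and Rickart. It commutes with the images of all the $\varphi_k$ and with all the $z_k$. Let $H''\subset H'$ be a nonzero joint eigenspace of the $z_i$, and let $J$ be the set of $i$ such that $z_i$ vanishes on $H''$. The maps $\varphi_i\circ\tau_J$ define commuting unital $*$-representations of the algebras $\End(H_i)$ on $H''$, hence a unital $*$-representation of $\End(H)$. Since $\dim H''\leq N$, we have $H''=H'$, and the representation is conjugation by a unitary $U$. Now \eqref{eq:product} gives $\varphi(X)=U\tau_J(X)U^*$ on $L$. In particular, $\tau_J$ preserves spectra on $L$.

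It remains to show that $J$ is a union of components. If not, some $S\in\F$ contains sites $i\in J$ and $k\notin J$. Deleting downward qubits, we may assume that the qubits in $S\setminus\{i,k\}$ are upward. Regard the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ as elements of $V_i$ and of $V_k$, supported on the first two basis vectors, and put
$$
Y:=\sum_{a=1}^3\sigma_a\otimes\sigma_a\in V_{\{i,k\}}.
$$
The nonzero eigenvalues of $Y$ on $H_i\otimes H_k$ are $1,1,1,-3$, and those of $\tau_J(Y)$ are $-1,-1,-1,3$. For $j\in S\setminus\{i,k\}$ let $x_j:=\operatorname{diag}(1,\dots,1,1-d_j)$, and put $Z:=Y\prod x_j\in L$. The $x_j$ with $d_j=2$ belong to $L$, have square $1$ and commute with $Z$ and with each other. By Lemma \ref{lem:commute}, applied to $\tau_J$, some unitary conjugation fixes these $x_j$ and sends $Z$ to $\tau_J(Y)\prod x_j$. It therefore sends $YX_0$ to $\tau_J(Y)X_0$, where $X_0$ is the product of the $x_j$ with $d_j\geq3$. For those $j$ we have $\tr x_j^3=(d_j-1)-(d_j-1)^3\neq0$. Taking traces of cubes, we get $\tr Y^3=\tr\tau_J(Y)^3$ on $H_i\otimes H_k$. But these numbers are $-24$ and $24$.
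\end{proof}

\begin{remark}
Let $\varphi\colon L\to L'$ be any linear bijection which carries $L_+$ onto $L'_+$. As in Theorem \ref{thm:det}, it multiplies the determinant by a constant. The operator $P:=\varphi(1)$ is positive definite, and $X\mapsto P^{-1/2}\varphi(X)P^{-1/2}$ preserves spectra. Hence $\varphi(X)=g\tau_J(X)g^*$ with $g$ invertible and $J$ a union of components.
\end{remark}

\section{The symmetry group}

Two sites $i\neq j$ are \emph{twins} if, for each set $R$ disjoint from $\{i,j\}$, the family $\F$ contains all or none of the sets $R\cup\{i\}$, $R\cup\{j\}$ and $R\cup\{i,j\}$. The traceless Hermitian operators on $H_i\otimes H_j$ form the space $V_i\oplus V_j\oplus V_{\{i,j\}}$. So twins can be merged into a single site without changing $L$, and this preserves admissibility. We say that $\F$ is \emph{reduced} if it has no idle sites and no twins. Every family becomes reduced after finitely many deletions and mergers.

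To find the unitaries preserving $L$ we compute their Lie algebra, which each of them must normalize. This way of passing from the identity component to the whole group is also used for adjoint representations in \cite[Theorem 6.1]{Sch08}. We give $\Herm(H)$ the bracket $\sqrt{-1}\,[X,Y]$ and set
$$
\lien:=\{X\in\Herm(H)\mid \tr X=0,\ \sqrt{-1}\,[X,L]\subset L\}.
$$

\begin{lemma}\label{lem:bracket}
Let $W\subset\Herm(H)$ be a $G$-stable subspace containing $\sqrt{-1}\,[V_S,V_T]$, and let $r\in S\cap T$. Write $S\triangle T$ for the symmetric difference.
\begin{enumerate}
\item $W$ contains $V_{(S\triangle T)\cup\{r\}}$.
\item If $r'\in S\cap T$ is a second site and $d_{r'}\geq3$, then $W$ contains $V_{(S\triangle T)\cup\{r,r'\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take nonzero products $X=\prod x_j\in V_S$ and $Y=\prod y_j\in V_T$ such that $[x_r,y_r]\neq0$ and $x_j=y_j$ at the other sites of $S\cap T$. Then $[X,Y]$ is a product operator. Its factors are nonzero and traceless at the sites of $(S\triangle T)\cup\{r\}$, and they equal $x_j^2$ at the other sites of $S\cap T$. Each $x_j^2$ has nonzero trace, and in case (2) we can choose $x_{r'}^2$ to be nonscalar. Thus $\sqrt{-1}\,[X,Y]$ has a nonzero component in the stated summand. The lemma follows because $\Herm(H)$ is a multiplicity free $G$-module.
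\end{proof}

\begin{proposition}\label{prop:normalizer}
If $\F$ is admissible and reduced, then $\lien=\bigoplus_iV_i$.
\end{proposition}

\begin{proof}
The space $\lien$ is a $G$-stable Lie algebra containing the $V_i$. If it is larger than their sum, then it contains some $V_T$ with $|T|\geq2$. By Lemma \ref{lem:bracket}(2) with $S=T$ and $W=\lien$, we may assume that $|T|=2$ or that $T$ consists of qubits.

Fix a set $R$ disjoint from $T$, and let $\A$ be the family of nonempty $A\subset T$ such that $R\cup A\in\F$. By Lemma \ref{lem:bracket}(1) with $W=L$,
$$
A\in\A\text{ and }r\in A\quad\text{imply}\quad (T\setminus A)\cup\{r\}\in\A .
$$
Applying this twice, we get $(A\setminus\{r\})\cup\{r'\}\in\A$ for every $r'\in T\setminus A$. Hence membership in $\A$ depends only on cardinality. The set $\Sigma\subset\{1,\dots,|T|\}$ of cardinalities which occur is stable under $s\mapsto|T|+1-s$. If $|T|=2$, it follows that $\Sigma$ is empty or is everything. If $T$ consists of qubits, then $T$ contains an upward or a downward site, so $\Sigma$ is a final or an initial segment of $\{1,\dots,|T|\}$. Again $\Sigma$ is empty or is everything. Since this holds for every $R$, any two sites of $T$ are twins, a contradiction.
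\end{proof}

\begin{theorem}\label{thm:main}
Let $\F$ and $\F'$ be admissible and reduced. The affine bijections $K\to K'$ are exactly the maps
$$
X\mapsto U\tau_J(X)U^*,\qquad U=\bigotimes_iU_i,
$$
where $J$ is a union of components of $\F$, $\pi$ is a bijection of the sets of sites which carries $\F$ onto $\F'$, and each $U_i\colon H_i\to H'_{\pi(i)}$ is unitary.
\end{theorem}

\begin{proof}
A map of this form carries $L$ onto $L'$ and preserves spectra, so it carries $K$ onto $K'$. Conversely, by Theorems \ref{thm:det} and \ref{thm:spectra} an affine bijection has the form $X\mapsto U\tau_J(X)U^*$, with $J$ as stated and some unitary $U$. Since $\tau_J(L)=L$, we have $ULU^*=L'$, and so $U\lien U^*=\lien'$. By Proposition \ref{prop:normalizer} the simple ideals of $\lien$ and $\lien'$ are the $V_i$ and the $V'_j$. Hence $UV_iU^*=V'_{\pi(i)}$ for a bijection $\pi$. Conjugation by $U$ then restricts to a $*$-isomorphism $\End(H_i)\to\End(H'_{\pi(i)})$, which is conjugation by a unitary $U_i$. The algebras $\End(H_i)$ generate $\End(H)$, so $U$ equals $\bigotimes U_i$ up to a scalar, which we absorb in $U_1$. Finally, $UV_SU^*=V'_{\pi(S)}$, so $\pi$ carries $\F$ onto $\F'$.
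\end{proof}

Thus the convex set $K$ determines the reduced family $\F$ and the dimensions $d_i$, up to relabeling.

\section{Marginals and some examples}

Let $M$ be the orthogonal projection of the set of density matrices to the traceless part $L_0$ of $L$. If $\F$ is a simplicial complex, then all sites are downward, and $M$ is affinely isomorphic to the set of families $(\rho_S)_{S\in\F}$ which are the marginals of a state on $H$.

\begin{corollary}
Let $\F$ and $\F'$ be admissible and reduced. Then the affine bijections $M\to M'$ are given by the formula of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
The set $M$ is a $G$-stable convex body in $L_0$, so its centroid is $0$. Hence an affine bijection $M\to M'$ is the restriction of a linear bijection $\alpha\colon L_0\to L_0'$. For $X\in L_0$ we have $1+X\geq0$ if and only if $\tr(XZ)\geq-1$ for all $Z\in M$. So the inverse adjoint $\beta$ of $\alpha$ gives an affine bijection $(1+X)/N\mapsto(1+\beta(X))/N'$ of $K$ onto $K'$. By Theorem \ref{thm:main}, $\beta$ has the stated form. It is therefore orthogonal, and $\alpha=\beta$. Conversely, a map of that form is orthogonal and carries $K$ onto $K'$, so it carries $M$ onto $M'$ by the bipolar theorem.
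\end{proof}

Below, $\tau$ denotes full transposition and $\Ad U$ denotes conjugation by $U$.

\begin{example}
Let $n=2$, $d_1=d_2=d\geq3$ and $\F=\{\emptyset,\{1,2\}\}$. This family is admissible, reduced and connected, and $K$ is the set of normalized Choi matrices of unital channels on $M_d(\C)$. Hence the affine symmetries of the set of unital channels are the maps $\Lambda\mapsto\Ad U_2\circ\Lambda^\sharp\circ\Ad U_1$, where $\Lambda^\sharp$ is one of $\Lambda$, $\tau\Lambda\tau$, $\Lambda^*$ and $\tau\Lambda^*\tau$. The last two exchange the sites. They are the input-output inversions considered by Chiribella and Liu \cite{CL22}.
\end{example}

\begin{example}\label{ex:symplectic}
Take three qubits, and let $\F$ consist of $\emptyset$ and the sets of odd cardinality. This family is reduced but not admissible. Let $\Omega:=\sigma_2\otimes\sigma_2\otimes\sigma_2$. The antiautomorphism $X\mapsto\Omega\tau(X)\Omega$ acts on $V_S$ by $(-1)^{|S|}$. Hence $\sqrt{-1}\,L_0$ is the Lie algebra of the compact symplectic group of $\Omega$. This group has dimension $36$ and acts on $K$ with finite kernel, while $\dim G=9$. So admissibility cannot be omitted from Theorem \ref{thm:main}.
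\end{example}

\section{Higher-order maps}\label{sec:types}

The \emph{types} of higher-order quantum theory are defined recursively. A quantum system, possibly trivial or composite, is a type, and if $x$ and $y$ are types on disjoint sets of sites, then so is $x\to y$. We use the description of the deterministic maps of type $x$ due to Bisio and Perinotti \cite{BP19}. In our notation, their Choi matrices form a positive multiple of the set $K$ attached to a family $\F_x$. For a system, $\F_x$ contains all sets of its sites. A nonempty set $S=S_x\sqcup S_y$ belongs to $\F_{x\to y}$ if and only if $S_y$ is a nonempty member of $\F_y$ or $S_x\notin\F_x$.

\begin{proposition}\label{prop:types}
The family $\F_x$ is admissible. If $\F_x\neq\{\emptyset\}$, then it is connected after its idle sites are deleted.
\end{proposition}

\begin{proof}
Put $v_x(\emptyset)=0$, and for $S\neq\emptyset$ put $v_x(S)=1$ if $S\in\F_x$ and $v_x(S)=-1$ otherwise. Then $\F_x=\{S\mid v_x(S)\geq0\}$, and $v_{x\to y}(S)$ is given by the table
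$$
\begin{array}{c|ccc}
 & v_y(S_y)=-1 & v_y(S_y)=0 & v_y(S_y)=1\\ \hline
v_x(S_x)=-1 & 1 & 1 & 1\\
v_x(S_x)=0 & -1 & 0 & 1\\
v_x(S_x)=1 & -1 & -1 & 1
\end{array}
$$
The entries are nondecreasing in $v_y$ and nonincreasing in $v_x$. Call the sites of a system outputs. In $x\to y$, let the sites of $y$ keep their labels, and interchange the labels input and output on the sites of $x$. By induction, adding an output to $S$ never decreases $v_x(S)$, and adding an input never increases it. So outputs are upward and inputs are downward. In particular, the set of all outputs belongs to $\F_x$. A nonempty set of inputs has $v_x\leq0$, hence $v_x=-1$. Thus every nonempty member of $\F_x$ contains an output, which gives connectedness.
\end{proof}

Merging twins preserves connectedness. So Theorem \ref{thm:main} yields the following.

\begin{theorem}\label{thm:types}
Let $x$ and $y$ be types, with their idle sites deleted and their twins merged. Up to normalization, every affine bijection from the deterministic maps of type $x$ to those of type $y$ acts on Choi matrices as $\Ad U$ or $\Ad U\circ\tau$. Here $U$ is a product of unitaries $H_i\to H'_{\pi(i)}$, and $\pi$ is a relabeling of the sites which carries $\F_x$ onto $\F_y$.
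\end{theorem}

For a system all sites merge into one, and we recover the finite dimensional case of \cite{Kad65}. For a \emph{comb} \cite{CDP09} the sites are linearly ordered, they are alternately inputs and outputs, and the last is an output. A nonempty set belongs to the family if and only if its last site is an output. The combs with two sites are the channels.

\begin{corollary}
The affine symmetries of a set of combs are generated by local unitaries and full transposition. In particular, for $a,b\geq2$ the affine symmetries of the set of channels $M_a(\C)\to M_b(\C)$ are the maps
$$
\Lambda\mapsto\Ad U_2\circ\Lambda\circ\Ad U_1\quad\text{and}\quad\Lambda\mapsto\Ad U_2\circ\tau\Lambda\tau\circ\Ad U_1 .
$$
\end{corollary}

\begin{proof}
The set of all sites belongs to $\F$, so no site is idle. A singleton belongs to $\F$ exactly when it is an output, so an input and an output are not twins. If $i<j$ are of the same kind, there is a site $k$ of the other kind between them, and exactly one of $\{i,k\}$ and $\{j,k\}$ belongs to $\F$. Thus $\F$ is reduced. Outputs are upward and inputs are downward, and $\F$ is connected. A permutation preserving $\F$ preserves the kind of each site and the order of each pair consisting of an input and an output, so it is the identity. Now apply Theorem \ref{thm:main}.
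\end{proof}

Finally, consider $m\geq2$ parties, where the $k$th party receives a system $I_k$ and sends out a system $O_k$, both of dimension at least two. By \cite{OCB12,OG16} the \emph{process matrices} form a positive multiple of $K$, where a nonempty set $S$ belongs to $\F$ if and only if $I_k\in S$ and $O_k\notin S$ for some $k$. The processes with the fixed causal order $1,\dots,m$ correspond to the subfamily whose nonempty members end with some $I_k$ in the order $I_1,O_1,\dots,I_m,O_m$, and similarly for the other orders of the parties.

\begin{corollary}
The affine symmetries of the set of process matrices are generated by the unitaries on the individual systems $I_k$ and $O_k$, the permutations of the parties which respect dimensions, and full transposition. Hence every affine symmetry permutes the sets of processes with a fixed causal order, and preserves the convex hull of their union. For two parties, it maps the causally separable processes onto themselves.
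\end{corollary}

\begin{proof}
The sites $I_k$ are upward and the sites $O_k$ are downward. We have $\{I_k\}\in\F$, $\{I_k,I_l\}\in\F$ and $\{O_k\}\notin\F$, while $\{I_k,O_l\}\in\F$ if and only if $k\neq l$. Hence $\F$ is connected, no site is idle, and $I_k$ and $O_l$ are never twins. For $k\neq l$, adjoining $O_k$ distinguishes $I_k$ from $I_l$, and adjoining $I_k$ distinguishes $O_k$ from $O_l$. So $\F$ is reduced. A permutation preserving $\F$ preserves the set of the $I_k$ and the set of pairs $\{I_k,O_k\}$, so it is a permutation of the parties. Theorem \ref{thm:main} gives the first assertion. Local unitaries and full transposition preserve positivity and every $V_S$, so they preserve each fixed causal order, and permutations of the parties permute these orders.
\end{proof}

Restricting to the identity component, we recover the theorem of Castro-Ruiz, Giacomini and Brukner \cite{CGB18}.

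\end{document}
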